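\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}{{\tilde{n}}}
\newcommand{\tl}{{\tilde{\ell}}}
\newcommand{\Ex}{\mathbb{E}}

\title{Noise-Resilient Group Testing from Condensers:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheraghchi showed that every strong randomness condenser yields a
non-adaptive group testing scheme that finds a small superset of the
defectives despite adversarial false positives and false negatives. His
proof regards the condenser as a code and passes through a list-decoding
theorem. We prove the same result, with the same parameters, directly from
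the definition of a condenser. We draw one random test and show that, if the
decoder failed, two complementary events would have total probability less
than one.

The argument works under a weaker hypothesis, which includes cases where the
list-size bound used in the original proof is false. We also derive the
randomized schemes with $O(d\log n)$ tests without using the existence of
optimal extractors or condensers.
\end{abstract}

\section{Introduction}

In group testing, a population of $n$ items contains at most $d$ defectives,
and a test on a set of items tells whether that set contains a defective.
The problem goes back to Dorfman \cite{Dor43}. We consider non-adaptive
schemes, in which all $m$ tests are fixed in advance, and we let an adversary
turn up to $e_0$ negative outcomes into positive ones and up to $e_1$
positive outcomes into negative ones. The decoder must return all the
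defectives and few other items.

The main theorem of Cheraghchi \cite[Theorem~10]{Che09} obtains such a
scheme from any strong condenser. Its proof converts the condenser into a
code and the test results into a tuple of subsets of the alphabet. It then
bounds the number of codewords that have high agreement with any such tuple
of low density \cite[Theorem~9]{Che09}, and translates that bound back into
group testing.

In this note we remove the code and the intermediate theorem. Suppose that
the decoder keeps too many non-defective items. We put these items and the
defectives into one set, draw an item from it, and draw a test containing
that item. The decoding rule makes this test likely to fall in a certain
small set of tests, and the condenser forbids that. The whole argument is
the two-paragraph proof of Theorem~\ref{thm:main}. The original proof is not
long either, and we keep its matrix and its decoding rule. What changes is
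that we never prove a statement about arbitrary received words. This also
improves the tolerance to false negatives (Corollary~\ref{coro:sharp}).
Table~\ref{tab:results} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $m$ & $e_0$ & $e_1$ & $e'_0$ \\
\hline
Condenser, Theorem~\ref{thm:main} & $2^{t+\tl}$ & $pm$ & $\nu m/d$ & $2^k-d$ \\
Random, Theorem~\ref{thm:random}(a) & $O(d\log(2n/d))$ & $pm$, any $p<1$ & $\Omega(m/d)$ & $O(d)$ \\
Random, Theorem~\ref{thm:random}(b) & $O(d\log(2n/d))$ & $\delta m/32$ & $m/(16d)$ & $\delta d$ \\
\hline
\end{tabular}
\caption{The schemes analyzed here. The last column bounds the number of
non-defective items returned. Decoding takes time $O(mn)$ in each case.}
\label{tab:results}
\end{table}

\noindent{\bf Related Work. }
The list-decoding view used in \cite{Che09} comes from Ta-Shma and Zuckerman
\cite{TZ04} and Guruswami, Umans and Vadhan \cite{GUV09}. It rests on the
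elementary inequality \eqref{eq:small} below, as does our proof.

The argument closest to ours is in Cheraghchi's survey
\cite[Lemma~4]{Che10}. It treats \emph{noiseless} tests by applying an
extractor directly to the decoder's output. The survey notes that this
extends to condensers and refers to \cite{Che09} for the noisy case. Our
proof extends that argument to noise of both kinds. To do so, it uses a pair
of disjoint sets, one containing the defectives and one made of wrongly kept
items. This device is taken from the list-disjunct matrices of Indyk, Ngo and
Rudra \cite{INR10} and their error-correcting version due to Ngo, Porat and
Rudra \cite{NPR11}. Expanders can be analyzed by counting neighbors
\cite{INR10,Che10}, so we claim no new idea in the lossless case. The
lecture notes \cite{NR11} cover both the extractor and the expander
constructions.

For list size $\Theta(d)$, the optimal number of tests is
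$\Theta(d\log(n/d)+e_0+de_1)$ \cite{NPR11}. Thus the order of magnitude in
Theorem~\ref{thm:random} is known, and its method, a union bound for a random
matrix, is standard. We include it so that the randomized results of
\cite{Che09} also have a complete short proof here.

Section~\ref{sec:prelim} gives the definitions.
Section~\ref{sec:cond} proves the main theorem,
Section~\ref{sec:inst} treats its instantiations, and
Section~\ref{sec:list} compares the proof with the list-decoding one.

\section{Preliminaries}\label{sec:prelim}

A measurement matrix is a binary $m\times n$ matrix. We call its columns
\emph{items}, and we view each row as a set of items, called a \emph{test}.
A $d$-sparse vector marks at most $d$ items as \emph{defective}. A
\emph{report} declares each test positive or negative. A \emph{false
positive} is a test that contains no defective and is reported positive. A
\emph{false negative} is a test that contains a defective and is reported
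negative.

\begin{defn}\label{def:res}
A measurement matrix is \emph{$(e_0,e_1,e'_0,0)$-resilient for $d$-sparse
vectors} if there is a decoder, mapping reports to sets of items, with the
following property. Whenever there are at most $d$ defectives, at most $e_0$
false positives and at most $e_1$ false negatives, its output contains every
defective and at most $e'_0$ other items.
\end{defn}

This is the notion of \cite[Definition~1]{Che09}; the final $0$ says that no
defective is missed. We always use the \emph{threshold decoder}:
\begin{quote}
Keep an item if and only if it lies in at most $e_1$ tests reported negative.
\end{quote}
It runs in time $O(mn)$. It keeps every defective, because a test that
contains a defective and is reported negative is a false negative.

A distribution has \emph{min-entropy} at least $k$ if it gives each point
probability at most $2^{-k}$. Two distributions are \emph{$\eps$-close} if
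the probabilities they give to any event differ by at most $\eps$.

\begin{defn}\label{def:cond}
Let $0\le k\le\tn$. A function $f\colon\zo^\tn\times\zo^t\to\zo^\tl$ is a
\emph{strong $k\to_\eps k'$ condenser} if, for every $X$ on $\zo^\tn$ of
min-entropy at least $k$ and an independent uniform $Y\in\zo^t$, the pair
$(Y,f(X,Y))$ is $\eps$-close to a distribution of min-entropy at least $t+k'$
whose first component is uniform. It is \emph{lossless} if $k'=k$, and an
\emph{extractor} if $k'=\tl$.
\end{defn}

The matrix $M_f$ has $n=2^\tn$ items $v\in\zo^\tn$ and $m=2^{t+\tl}$ tests,
indexed by $\zo^t\times\zo^\tl$. Item $v$ lies in the $2^t$ tests
$(s,f(v,s))$, $s\in\zo^t$. In \cite{Che09}, $M_f$ is called the adjacency
matrix of the codeword graph of the code induced by $f$.

\section{A Direct Analysis}

\subsection{Construction from Condensers}\label{sec:cond}

\begin{thm}[{\cite[Theorem~10]{Che09}}]\label{thm:main}
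Let $f\colon\zo^\tn\times\zo^t\to\zo^\tl$ be a strong $k\to_\eps k'$
condenser. Let $p,\nu\ge0$ and $\gamma>0$ satisfy
\[
(p+\gamma)2^{\tl-k'}+\nu/\gamma<1-\eps,
\]
and let the sparsity be the integer $d=\gamma2^\tl$. Then $M_f$ is
$(pm,(\nu/d)m,2^k-d,0)$-resilient for $d$-sparse vectors, with a decoder that
runs in time $O(mn)$.
\end{thm}

\begin{proof}
Put $T=2^t$, $K=\lceil2^k\rceil\le n$, $e_0=pm$ and $e_1=\nu m/d$. The
hypothesis then reads
\begin{equation}\label{eq:hyp}
\eps+\frac{dT+e_0}{2^{k'}T}+\frac{e_1}{T}<1.
\end{equation}
Given any $K$ items, draw one of them uniformly, and let $\tau$ be a uniform
choice among the $T$ tests containing it. By Definition~\ref{def:cond}, every
set $R$ of tests satisfies
\begin{equation}\label{eq:small}
\Pr[\tau\in R]\le\eps+\frac{|R|}{2^{k'}T}.
\end{equation}
Taking $R$ to be all the tests of these items gives $1\le\eps+K/2^{k'}$, so
$K>d$ by \eqref{eq:hyp}.

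Suppose that the threshold decoder keeps a set $B$ of $K-d$ non-defective
items. Choose a set $D$ of $d$ items outside $B$ that includes all the
defectives. Let $R$ consist of the tests that meet $D$ or are reported
positive. A test in $R$ that misses $D$ is a false positive, so
$|R|\le dT+e_0$. Now draw $\tau$ as above from the $K$ items of $D\cup B$. To
land outside $R$, we must draw an item of $B$ and then one of its at most
$e_1$ tests reported negative. Hence
\begin{equation}\label{eq:key}
1=\Pr[\tau\in R]+\Pr[\tau\notin R]
\le\eps+\frac{dT+e_0}{2^{k'}T}+\frac{K-d}{K}\cdot\frac{e_1}{T},
\end{equation}
which contradicts \eqref{eq:hyp}. So the decoder keeps the defectives and at
most $K-d-1<2^k-d$ other items.
\end{proof}

The second paragraph uses only that $d<K$ and that the right side of
\eqref{eq:key} is less than one. It therefore proves more.

\begin{coro}\label{coro:sharp}
Let $f$, $T$ and $K$ be as above. If $d<K$ is a positive integer and
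$e_0,e_1\ge0$ satisfy
\[
\frac{dT+e_0}{2^{k'}T}+\Bigl(1-\frac dK\Bigr)\frac{e_1}{T}<1-\eps,
\]
then $M_f$ is $(e_0,e_1,K-d-1,0)$-resilient for $d$-sparse vectors, under the
threshold decoder. \qed
\end{coro}

The number of false negatives allowed is larger than in
Theorem~\ref{thm:main} by the factor $K/(K-d)$. For a lossless condenser with
$2^k=d+b$, where $b$ is a positive integer, the condition becomes
\begin{equation}\label{eq:lossless}
e_0+be_1<(b-\eps K)T,
\end{equation}
whereas \eqref{eq:hyp} has $Ke_1$ in place of $be_1$.

\subsection{Instantiations}\label{sec:inst}

The explicit matrices of \cite[Section~4.2]{Che09} come from substituting
known condensers into Theorem~\ref{thm:main}, and those substitutions need no
change. The sublinear-time decoders given there use separate list-recovery
algorithms. They are not part of the main theorem, and we do not revisit
them.

The randomized matrices \cite[Corollaries~11 and~12]{Che09} come from the
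existence of optimal extractors \cite{RT00} and optimal lossless condensers
\cite{CRVW02}. The pair $(D,B)$ gives both results directly. The only tool is
Hoeffding's inequality \cite{Hoe63}: a sum of $m$ independent $[0,1]$-valued
variables, each of mean $\mu$, is at most $(\mu-\eta)m$ with probability at
most $e^{-2\eta^2m}$, for every $\eta>0$.

\begin{thm}\label{thm:random}
Fix constants $p\in[0,1)$, $0\le\nu<(1-p)^2/4$ and $\delta\in(0,1]$. For all
integers $n\ge d\ge1$, each of the following guarantees for $d$-sparse
vectors is achieved, under the threshold decoder, by some $m\times n$ matrix
with $m=O(d\log(2n/d))$:
\begin{enumerate}
\item[(a)] $(pm,\ \nu m/d,\ O(d),\ 0)$-resilience;
\item[(b)] $(\delta m/32,\ m/(16d),\ \delta d,\ 0)$-resilience.
\end{enumerate}
In each case a suitable random matrix succeeds with probability
$1-2^{-\Omega(m)}$.
\end{thm}

\begin{proof}
Write $e_0=pm$ and $e_1=\nu m/d$, where in case (b) we set $p=\delta/32$ and
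$\nu=1/16$. Below we choose a positive integer $b=O(d)$, reals $q,h>0$ and a
constant $\eta>0$. Let
$m=\lceil\eta^{-2}(d+b)\ln(2en/d)\rceil$. Take a matrix with $m$ rows and
$N=\max\{n,d+b\}$ columns whose entries are independently $1$ with
probability $q$. Discarding surplus columns at the end preserves the
guarantee.

For disjoint sets $D,B$ of $d$ and $b$ items, give a test $\tau$ the score
$0$ if it meets $D$, and the score $\min\{1,|\tau\cap B|/h\}$ otherwise.
Suppose that the decoder keeps a set $B$ of $b$ non-defective items, and
choose $D$ to include the defectives. Among the tests that miss $D$, those
reported positive are false positives and score at most $e_0$ in total. Those
reported negative score at most $be_1/h$ in total. So the total score is at
most $(p+\nu b/(dh))m$.

For a fixed pair $(D,B)$ the scores are independent, with mean
$\mu=(1-q)^d\,\Ex\min\{1,Z/h\}$, where $Z\sim\mathrm{Bin}(b,q)$. The number
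of pairs is at most
$2^{d+b}\binom{N}{d+b}\le(2en/d)^{d+b}\le e^{\eta^2m}$. Therefore, provided
that
\begin{equation}\label{eq:mean}
\mu\ge p+\frac{\nu b}{dh}+\eta,
\end{equation}
Hoeffding's inequality shows that, with probability at least
$1-e^{-\eta^2m}$, no pair has so low a score. The decoder then always keeps
fewer than $b$ non-defective items. It remains to arrange \eqref{eq:mean}.

For (a), put $\gamma=(1-p)/2$ and $\eta=(\gamma-\nu/\gamma)/2>0$. Take
$q=\gamma/d$, $b=d\lceil1/(\gamma\eta^2)\rceil$ and $h=bq\ge\eta^{-2}$. Since
$Z$ has mean $h$ and variance at most $h$, we have
$\Ex\min\{1,Z/h\}\ge1-\Ex|Z-h|/h\ge1-\eta$. Also $(1-q)^d\ge1-\gamma$. Thus
$\mu\ge1-\gamma-\eta=p+\nu/\gamma+\eta$, which is \eqref{eq:mean}.

For (b), take $q=1/(2d)$, $b=\lceil\delta d\rceil\le d$, $h=1$ and
$\eta=\delta/32$. Then
\[
\mu\ge\tfrac12\bigl(1-e^{-b/(2d)}\bigr)\ge\frac{b}{8d}
\ge\frac{\delta}{16}+\frac{b}{16d},
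\]
which is \eqref{eq:mean}, and $b-1<\delta d$.
\end{proof}

Part (a) covers the range $\nu<s^3$ of \cite[Corollary~11]{Che09}, where
$s=(\sqrt{5-4p}-1)/2$. Indeed, $1-p=s(1+s)$, so
$(1-p)^2/4=s^2(1+s)^2/4\ge s^3$.

\subsection{Connection with List Decoding}\label{sec:list}

In our notation, the proof in \cite{Che09} passes through the following
statement: for \emph{every} report with at most $dT+e_0$ positive tests, the
decoder keeps fewer than $2^k$ items. This statement forgets which items
produced the report, and so it allows $e_1$ negative tests to every item on
the list. In our proof, all tests that meet $D$ belong to $R$ however they
were reported, and only the items of $B$ receive that allowance.

The two arguments are therefore not equivalent. Take $f(v,s)=v$ with
$T\ge2$, so that each item is tested alone $T$ times. This is a lossless
condenser with $\eps=0$ for every $k$. Let $2^k=d+1$, $n\ge2d$, $e_0=0$ and
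$e_1=T/2$. By \eqref{eq:lossless}, the decoder recovers the defectives
exactly. But consider a report in which $2d$ items each have $T/2$ positive
tests and all other tests are negative. It has only $dT$ positive tests, and
the decoder keeps $2d\ge2^k$ items. So the intermediate statement fails in a
case that Corollary~\ref{coro:sharp} covers.

The direct proof also settles two small points left implicit in
\cite{Che09}. First, a bound of $2^k$ on the whole output gives a bound of
$2^k-d$ on its non-defective part only when there are exactly $d$ defectives.
Our choice of $D$ handles every smaller number too. Second, an item with
exactly $e_1$ negative tests may be defective, so the threshold must be
non-strict, as it is here.

\end{document}
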